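\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\bv{\mathbf{v}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title{$6$-torsion and integral points in boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Chan, Koymans, Pagano and Sofos on the average order of the $6$-torsion in quadratic class groups. It uses no sieve and no class field theory, and it also gives their bounds for mixed moments.
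\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
For a fundamental discriminant $D$, let $h_n(D)$ count the ideal classes of $\Q(\sqrt D)$ whose order divides $n$. Its average is understood for very few $n$. The case $n=2$ follows from the genus theory of Gauss, the case $n=3$ was settled by Davenport--Heilbronn~\cite{DH} in $1971$, and higher powers of $2$ were treated by Fouvry--Kl\"uners~\cite{FK} and Smith~\cite{Smith}. In $2024$ Chan, Koymans, Pagano and Sofos~\cite[Theorem~1.1]{CKPS} found the order of magnitude for $n=6$. Koymans--Lemke Oliver--Sofos--Thorne~\cite{KLST} obtained an asymptotic formula in $2025$, by an argument that takes the upper bound of~\cite{CKPS} as an input.

Write $\mathcal D^{\pm}(X)$ for the set of fundamental discriminants $D$ with $0<\pm D\leq X$. The purpose of this note is to give a simpler proof of the result of~\cite{CKPS}:

\begin{theorem}[Chan--Koymans--Pagano--Sofos]\label{thm:six}
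For either sign and every $X\geq 5$,
\[
X\log X\ll\sum_{D\in\mathcal D^{\pm}(X)}h_6(D)\ll X\log X.
\]
\end{theorem}

The original proof rests on two substantial results. One is Belabas' asymptotic formula~\cite{Belabas} for the sum of $h_3(D)$ over the multiples of $q$, a uniform version of the Davenport--Heilbronn theorem. The other is a general bound of Nair--Tenenbaum type, proved in the separate paper~\cite{companion} by means of a sieve, ten preliminary lemmas and a division into four cases. We use neither. Beyond the basic arithmetic of quadratic fields, we quote only genus theory, the reduction of plane lattices and the estimates of Chebyshev and Mertens.

\begin{remark}[Idea of the proof]
By genus theory the task is to bound the sum of $2^{\omega(D)}h_3(D)$. Sieve weights change sign, so a sieve needs asymptotics for the sums of $h_3(D)$ over $q\mid D$. We instead majorise $2^{\omega(D)}$, for every $D$, by a sum over the divisors $q\leq X^{1/4}$ of $D$ with \emph{non-negative} coefficients; see~\eqref{eq:majorant}. It is then enough to know that
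\begin{equation}\label{eq:goal}
\sum_{\substack{|D|\leq X\\ q\mid D}}h_3(D)\ll\frac Xq\prod_{p\mid q}\Big(1+\frac1p\Big)
\qquad(q\leq X^{1/4}\text{ square-free}).
\end{equation}
As constant factors may now be lost, there is no need to count in an exact fundamental domain, to discard reducible cubic forms or to sieve for fundamental discriminants. We send the ideal classes of order $3$ to integer points of some boxes in $\mathbb R^4$, and count all the points of these boxes that satisfy one congruence.
\end{remark}

\subsection{Mixed moments}
The same argument proves the more general statement~\cite[Theorem~1.3]{CKPS} at no extra cost.

\begin{theorem}[Chan--Koymans--Pagano--Sofos]\label{thm:mixed}
Let $s>0$. For either sign and every $X\geq5$,
\[
X(\log X)^{2^s-1}\ll_s\sum_{D\in\mathcal D^{\pm}(X)}h_2(D)^sh_3(D)\ll_s X(\log X)^{2^s-1}.
\]
\end{theorem}

Theorem~\ref{thm:six} is the case $s=1$, because $h_6=h_2h_3$. The bound of~\cite{companion} covers many more arithmetic functions than we need, and its other applications in~\cite{CKPS}, including the Diophantine ones, are not considered here.

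\begin{remark}[Earlier work on divisor sums]
Keeping the smallest prime factors of an integer for as long as their product stays small is an idea of Erd\H os~\cite{Erdos}. It was developed by Wolke~\cite{Wolke}, Shiu~\cite{Shiu}, Nair--Tenenbaum~\cite{NT} and Elsholtz--Tao~\cite[\S7]{ET}, and it is combined with Rankin's trick in~\cite{companion} among other places. Matthiesen~\cite[\S4]{Mat} and Browning--Matthiesen~\cite[\S7]{BM} used it to build non-negative truncated divisor sums that majorise the divisor function, and similar functions, outside an exceptional set. Inequality~\eqref{eq:majorant} is a variant of these majorants. Putting Rankin's weight inside the coefficients removes both the exceptional set and the division into cases.
\end{remark}

\begin{remark}[Earlier work on $3$-torsion]
The cubic form attached to an ideal class of order $3$ goes back to Eisenstein~\cite{Eis}. We use Bhargava's description of it~\cite[Theorem~13]{HCL}, with which Bhargava--Varma~\cite{BV} proved the Davenport--Heilbronn theorem without class field theory. Steps 1 and 2 of Lemma~\ref{lem:boxes} reprove the small part of~\cite[\S2]{BV} that we require. The use of many bases in Step 3 is a discrete form of Bhargava's averaging method~\cite{quartic,BST}. Far more precise estimates for the sums in~\eqref{eq:goal} are known~\cite{Belabas,BTT,KLST}. Our point is that the crude bound suffices and can be proved directly.
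\end{remark}

\begin{notation}
The letter $p$ denotes a prime, and $\omega(n)$ is the number of primes dividing $n$. We put $\mathcal D(X)=\mathcal D^+(X)\cup\mathcal D^-(X)$, and for square-free $q\in\N$ we let
\[
g(q):=\prod_{p\mid q}\Big(\frac1p+\frac1{p^2}\Big)=\frac1q\sum_{e\mid q}\frac1e.
\]
An empty product is $1$. Implied constants are absolute unless a subscript says otherwise.
\end{notation}

\subsection*{Structure of the paper}
In \S\ref{s:prereq} we state the three classical facts that are used and prove two lemmas on $k^{\omega(n)}$. We pass from ideal classes to boxes in \S\ref{ss:transf} and deduce~\eqref{eq:goal} in \S\ref{ss:level}. The theorems follow in \S\ref{ss:proof}.

\section{Prerequisite lemmas}\label{s:prereq}
We take the following for granted.
\begin{itemize}
\item (Genus theory, \cite[\S V.1]{FT}.) Every fundamental discriminant $D$ satisfies
\begin{equation}\label{eq:genus}
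2^{\omega(D)-2}\leq h_2(D)\leq2^{\omega(D)-1}.
\end{equation}
\item (Lagrange reduction.) A Euclidean lattice of rank $2$ and covolume $V$ has a basis $\alpha,\beta$ with
\begin{equation}\label{eq:lagrange}
\|\alpha\|\leq\|\beta\|\quad\text{and}\quad\|\alpha\|\,\|\beta\|\leq2V.
\end{equation}
\item (Chebyshev and Mertens, \cite[\S2.2]{MV}.) For $y\geq2$,
\begin{equation}\label{eq:mertens}
\sum_{p\leq y}1\gg\frac y{\log y},\quad
\sum_{p\leq y}\frac{\log p}p=\log y+O(1),\quad
\sum_{p\leq y}\frac1p=\log\log y+O(1).
\end{equation}
\end{itemize}

The first lemma takes the place of the sieve. Its hypothesis is only an upper bound.

\begin{lemma}\label{lem:upper}
Let $k\geq1$, $X\geq5$ and $M>0$ be real, and let $w:\N\cap[1,X]\to[0,\infty)$ satisfy
\[
\sum_{\substack{n\leq X\\q\mid n}}w(n)\leq Mg(q)\qquad\text{for all square-free }q\leq X^{1/4}.
\]
Then $\sum_{n\leq X}w(n)k^{\omega(n)}\ll_kM(\log X)^{k-1}$.
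\end{lemma}

\begin{proof}
Put $\lambda=(2k)^4$. For each integer $m\geq1$ let $y_m=X^{1/m}$, and let $f_m\geq0$ be the multiplicative function supported on square-free integers with
\[
f_m(p)=k-1+k\lambda\frac{\log p}{\log y_m}\quad(p\leq y_m),\qquad f_m(p)=0\quad(p>y_m).
\]
We claim that every positive integer $n\leq X$ satisfies
\begin{equation}\label{eq:majorant}
k^{\omega(n)}\leq\lambda\sum_{m\geq1}2^{-m}\sum_{\substack{q\mid n\\q\leq X^{1/4}}}f_m(q).
\end{equation}

Let $p_1>p_2>\dots>p_r$ be the primes dividing $n$. Take the least $m\geq1$ for which $t:=\prod_{m<i\leq r}p_i$ is at most $X^{1/4}$. Then
\begin{equation}\label{eq:split}
ty_m\geq X^{1/4}\qquad\text{and}\qquad p\leq y_m\ \text{ for all }p\mid t.
\end{equation}
This is clear if $m=1$, since $y_1=X$. If $m\geq2$, minimality gives $m\leq r$ and $tp_m>X^{1/4}$, while $p_m^m\leq p_1\cdots p_m\leq X$ gives $p_m\leq y_m$. So~\eqref{eq:split} holds again.

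The first part of~\eqref{eq:split} says that $m/4\leq1+\log t/\log y_m$. Hence
\[
(2k)^m=\lambda^{m/4}\leq\lambda\prod_{p\mid t}\lambda^{\log p/\log y_m}
\leq\lambda\prod_{p\mid t}\Big(1+\lambda\frac{\log p}{\log y_m}\Big),
\]
where we used the second part of~\eqref{eq:split} and the convexity bound $\lambda^u\leq1+\lambda u$ for $0\leq u\leq1$. Since $\omega(n)\leq m+\omega(t)$, we get
\[
k^{\omega(n)}\leq2^{-m}(2k)^mk^{\omega(t)}\leq\lambda2^{-m}\prod_{p\mid t}(1+f_m(p))=\lambda2^{-m}\sum_{q\mid t}f_m(q).
\]
This proves~\eqref{eq:majorant}, because $t\mid n$ and $t\leq X^{1/4}$.

Now multiply~\eqref{eq:majorant} by $w(n)$ and sum over $n$. By the hypothesis,
\[
\sum_{n\leq X}w(n)k^{\omega(n)}\leq\lambda M\sum_{m\geq1}2^{-m}\prod_{p\leq y_m}\big(1+f_m(p)g(p)\big).
\]
The product is empty if $y_m<2$. Otherwise, by~\eqref{eq:mertens}, its logarithm is at most
\[
(k-1)\sum_{p\leq X}\frac1p+\frac{k\lambda}{\log y_m}\sum_{p\leq y_m}\frac{\log p}p+\sum_p\frac{k+k\lambda}{p^2}
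=(k-1)\log\log X+O_k(1),
\]
uniformly in $m$. Summing over $m$ finishes the proof.
\end{proof}

The second lemma is well known and is needed only for the lower bounds. We include a proof for completeness.

\begin{lemma}\label{lem:lower}
Let $k\geq1$. If $x$ is large enough in terms of $k$, then
\[
\sum_{\substack{1<n\leq x\\n\textup{ odd, square-free}}}k^{\omega(n)}\gg_kx(\log x)^{k-1}.
\]
\end{lemma}

\begin{proof}
Let $P$ be the product of the odd primes up to $x^{1/(7k)}$. For large $x$, \eqref{eq:mertens} gives
\[
Z:=\sum_{t\mid P}\frac{k^{\omega(t)}}t=\prod_{p\mid P}\Big(1+\frac kp\Big)\gg_k(\log x)^k
\]
and
\[
\sum_{t\mid P}\frac{k^{\omega(t)}}t\log t=Z\sum_{p\mid P}\frac{k\log p}{p+k}\leq\frac Z6\log x.
\]
Thus the divisors $t\leq x^{1/3}$ contribute at least half of $Z$. For each of them there are $\gg x/(t\log x)$ primes $p$ with $x^{1/3}<p\leq x/t$. The resulting integers $n=tp$ are distinct, odd and square-free, so the sum in the lemma is $\gg Zx/\log x$.
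\end{proof}

\section{Arithmetic statistics}
Throughout this section $X\geq5$, and $T$ runs over $1,2,4,8,\ldots$.

\subsection{Transformation}\label{ss:transf}
To $\bv=(a,b,c,d)\in\Z^4$ we attach the quadratic form
\[
H_\bv(x,y):=(bx+cy)^2-(ax+by)(cx+dy),
\]
which is proportional to the Hessian of $ax^3+3bx^2y+3cxy^2+dy^3$. The discriminant of $H_\bv$ is
\[
\Delta(\bv):=(bc-ad)^2-4(b^2-ac)(c^2-bd)=a^2d^2-6abcd+4ac^3+4b^3d-3b^2c^2.
\]

\begin{definition}[Boxes]
Put $L_i=128X^{1/4}T^{i-3/2}$ for $0\leq i\leq3$, and let
\[
\mathcal B_T:=\{(a,b,c,d)\in\Z^4:\ 0<|a|\leq L_0,\ |b|\leq L_1,\ |c|\leq L_2,\ |d|\leq L_3\}.
\]
\end{definition}

\begin{lemma}\label{lem:boxes}
For every $D\in\mathcal D(X)$,
\[
h_3(D)\leq1+\sum_T\frac2T\,\#\{\bv\in\mathcal B_T:\Delta(\bv)=D\}.
\]
\end{lemma}

\begin{proof}
Let $K=\Q(\sqrt D)\subset\mathbb C$, with ring of integers $\mathcal O$, conjugation $\xi\mapsto\xi'$, trace $\Tr$ and norm $\Nm$. In each of the $h_3(D)-1$ ideal classes of order exactly $3$ fix an ideal $I\subset\mathcal O$ and a generator $\delta$ of $I^3$. Then $\Nm(\delta)=\pm\Nm(I)^3$, and every $\Z$-basis $\alpha,\beta$ of $I$ satisfies
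\begin{equation}\label{eq:disc}
(\alpha\beta'-\alpha'\beta)^2=\Nm(I)^2D.
\end{equation}

\textbf{Step 1: each basis gives a vector with $a\neq0$.}
The linear map $\ell(\xi)=\Tr(\xi/\sqrt D)=(\xi-\xi')/\sqrt D$ sends $\mathcal O$ to $\Z$ and has kernel $\Q$. A basis $\alpha,\beta$ of $I$ therefore gives an integer vector
\[
\bv(\alpha,\beta)=(a,b,c,d):=\big(\ell(\alpha^3/\delta),\ \ell(\alpha^2\beta/\delta),\ \ell(\alpha\beta^2/\delta),\ \ell(\beta^3/\delta)\big).
\]
Suppose that $a=0$. Then $r=\alpha^3/\delta$ is rational, and taking norms shows that $r^2$ is a rational cube. Hence $r=z^3$ for some $z\in\Q^\times$. This gives $I^3=(\alpha/z)^3$, so $I=(\alpha/z)$ is principal, a contradiction. Thus $a\neq0$.

\textbf{Step 2: the vector has $\Delta=D$ and comes from at most two classes.}
Expanding the traces shows that for all $\eta,\tau\in K$,
\[
\Tr(\eta\tau)^2-\Tr(\eta)\Tr(\eta\tau^2)=-\Nm(\eta)(\tau-\tau')^2.
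\]
Take $\tau=\beta/\alpha$ and $\eta=\alpha^2(x\alpha+y\beta)/(\delta\sqrt D)$ with $x,y\in\Q$. The traces of $\eta,\eta\tau,\eta\tau^2$ are $ax+by$, $bx+cy$, $cx+dy$. By~\eqref{eq:disc} and $\Nm(\sqrt D)=-D$, the identity becomes
\[
H_\bv(x,y)=\frac{\Nm(\alpha)^2\Nm(x\alpha+y\beta)}{\Nm(\delta)D}\cdot\frac{\Nm(I)^2D}{\Nm(\alpha)^2}
=\pm\frac{(x\alpha+y\beta)(x\alpha'+y\beta')}{\Nm(I)}.
\]
Using~\eqref{eq:disc} again, we find $\Delta(\bv)=D$. Moreover, $-\tau$ is one of the two roots of $H_\bv(x,1)$, and $\Z+\Z\tau=\alpha^{-1}I$ lies in the class of $I$. So a given vector arises from at most two classes.

\textbf{Step 3: each class gives $T$ points of $\mathcal B_T$ for some $T$.}
Make $I$ into a Euclidean lattice by setting
\[
\|\xi\|^2=\frac{|\xi|^2}{|\delta|^{2/3}}+\frac{|\xi'|^2}{|\delta'|^{2/3}}.
\]
For either sign of $D$ its covolume is $|\alpha\beta'-\alpha'\beta|/|\delta\delta'|^{1/3}=|D|^{1/2}$, and the definition of $\ell$ gives
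\begin{equation}\label{eq:size}
|\ell(\xi_1\xi_2\xi_3/\delta)|\leq2|D|^{-1/2}\|\xi_1\|\,\|\xi_2\|\,\|\xi_3\|\qquad(\xi_1,\xi_2,\xi_3\in I).
\end{equation}
Choose a basis as in~\eqref{eq:lagrange}, and let $T$ be the power of $2$ with $T\leq\|\beta\|/\|\alpha\|<2T$. Then $\|\alpha\|^2\leq2|D|^{1/2}/T$ and $\|\beta\|^2\leq4|D|^{1/2}T$. Hence, for $j=0,1,\ldots,T-1$,
\[
\|\alpha\|\leq4|D|^{1/4}T^{-1/2}\qquad\text{and}\qquad\|\beta+j\alpha\|\leq2\|\beta\|\leq4|D|^{1/4}T^{1/2}.
\]
By~\eqref{eq:size}, the coordinates of $\bv(\alpha,\beta+j\alpha)$ are bounded in absolute value by $128|D|^{1/4}T^{i-3/2}\leq L_i$ for $i=0,1,2,3$. Together with Step 1, this places these $T$ vectors in $\mathcal B_T$. They are distinct, because their second coordinates are $b+ja$ and $a\neq0$.

By Step 2, the number of classes that lead to a given $T$ is therefore at most $\frac2T\#\{\bv\in\mathcal B_T:\Delta(\bv)=D\}$. Summing over $T$ proves the lemma.
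\end{proof}

\subsection{Level of distribution}\label{ss:level}
We now prove~\eqref{eq:goal}. The point is that $c$ and $d$ range over complete residue systems modulo $q$, however large $T$ may be.

\begin{lemma}\label{lem:level}
For every square-free $q\leq X^{1/4}$,
\[
\sum_{\substack{D\in\mathcal D(X)\\q\mid D}}h_3(D)\ll Xg(q).
\]
\end{lemma}

\begin{proof}
The sum has at most $2X/q\leq2Xg(q)$ terms, and $\sum_T1/T=2$. By Lemma~\ref{lem:boxes} it is thus enough to show that, uniformly in $T$,
\begin{equation}\label{eq:boxcount}
\#\{\bv\in\mathcal B_T:q\mid\Delta(\bv)\}\ll Xg(q).
\end{equation}

Fix $a$ and $b$. If $p\nmid\gcd(a,b)$, then $\Delta=0$ has at most $p$ solutions $(c,d)\in\F_p^2$:
\begin{itemize}
\item Suppose $p\nmid a$. The pair $(U,W)=(b^2-ac,\ a^2d-3abc+2b^3)$ determines $(c,d)$, and $a^2\Delta=W^2-4U^3$. Every solution of $W^2=4U^3$ is of the form $(U,W)=(z^2,2z^3)$ with $z\in\F_p$.
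\item Suppose $p\mid a$ and $p\nmid b$. Then $\Delta=b^2(4bd-3c^2)$ in $\F_p$. Its vanishing determines $d$ from $c$ if $p$ is odd, and forces $c=0$ if $p=2$.
\end{itemize}
If $p\mid\gcd(a,b)$ we use the trivial bound $p^2$. So the pairs $(c,d)$ with $q\mid\Delta$ lie in at most $qe$ residue classes modulo $q$, where $e=\gcd(a,b,q)$. Since $q\leq L_2\leq L_3$, each class contains at most $(3L_2/q)(3L_3/q)$ pairs with $|c|\leq L_2$ and $|d|\leq L_3$.

As $a\neq0$, only divisors $e$ of $q$ with $e\leq L_0\leq L_1$ occur, and each occurs for at most $(2L_0/e)(3L_1/e)$ pairs $(a,b)$. The left side of~\eqref{eq:boxcount} is therefore at most
\[
\sum_{e\mid q}\frac{6L_0L_1}{e^2}\cdot qe\cdot\frac{9L_2L_3}{q^2}=54L_0L_1L_2L_3\,g(q).
\]
This proves~\eqref{eq:boxcount}, because $L_0L_1L_2L_3=128^4X$.
\end{proof}

\subsection{The proof of Theorems~\ref{thm:six} and~\ref{thm:mixed}}\label{ss:proof}
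Let $k=2^s$. By~\eqref{eq:genus},
\[
k^{\omega(D)-2}\leq h_2(D)^s\leq k^{\omega(D)}.
\]
For $n\leq X$ let $w(n)$ be the sum of $h_3(D)$ over the fundamental discriminants with $|D|=n$. Lemma~\ref{lem:level} verifies the hypothesis of Lemma~\ref{lem:upper} with $M\ll X$. Hence
\[
\sum_{D\in\mathcal D(X)}h_2(D)^sh_3(D)\leq\sum_{n\leq X}w(n)k^{\omega(n)}\ll_sX(\log X)^{k-1},
\]
which gives the upper bound for both signs.

For the lower bound we use $h_3(D)\geq1$, as in~\cite{CKPS}. Fix a sign $\pm$. For each odd square-free $n$ with $1<n\leq X/4$, exactly one of $\pm n$ and $\pm4n$ lies in $\mathcal D^\pm(X)$, and different $n$ give different discriminants. For $X$ large in terms of $s$, Lemma~\ref{lem:lower} yields
\[
\sum_{D\in\mathcal D^\pm(X)}h_2(D)^sh_3(D)\geq k^{-2}\sum_{\substack{1<n\leq X/4\\n\text{ odd, square-free}}}k^{\omega(n)}\gg_sX(\log X)^{k-1}.
\]
In the remaining bounded range of $X\geq5$ it suffices to note that $5\in\mathcal D^+(X)$ and $-3\in\mathcal D^-(X)$. This proves Theorem~\ref{thm:mixed}, and taking $s=1$ gives Theorem~\ref{thm:six}. \qed

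\end{document}
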